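\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\title[Nonsoliton Lie algebras with two generators]{Curves of nonsoliton
nilpotent Lie algebras with two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\boldN}{\mathbb{N}}
\newcommand{\boldR}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Nonsol}{\operatorname{Nonsol}}

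\begin{document}

\begin{abstract}
A nilpotent Lie algebra is {\em nonsoliton} if none of its inner
products is soliton.  We give a short proof of Payne's theorem that
indecomposable $\boldN$-graded nonsoliton nilpotent Lie algebras occur
in one-parameter families in every dimension $n \ge 8.$  The proof uses
one construction for all $n,$ and it needs nothing about solitons
beyond their definition and the formula for the Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The best candidates for a canonical inner product on a nilpotent Lie
algebra $\frakn$ are the {\em soliton} inner products, those whose
Ricci endomorphism is the sum of a derivation and a multiple of the
identity.  We say that $\frakn$ is {\em soliton} or {\em nonsoliton}
according to whether or not it has such an inner product.  By work of
Heber and Lauret, the soliton nilpotent Lie algebras are the
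nilradicals of Einstein solvmanifolds, and all of them are
$\boldN$-graded (\cite{heber}, \cite{lauret01},
\cite{lauret-standard}).  Moreover, a direct sum is soliton exactly
when its summands are (\cite{nik-preEinstein}).  The interesting
nonsoliton Lie algebras are thus the ones that are both
$\boldN$-graded and indecomposable.

There are none of these in dimensions six and lower (\cite{lauret02},
\cite{will03}).  Lauret and Will found examples in dimension seven
(\cite{lauret-will}), and the classification of Fern\'andez-Culma shows
that this dimension contains only finitely many (\cite{culma}).
Continuous families of two-step examples were constructed by Will in
dimension nine (\cite{will10}), by Jablonski in large dimensions
(\cite{jablonski}), and by Lauret and Oscari in dimension twelve and
all dimensions from fourteen on (\cite{lauret-oscari}).  Payne settled
the question of which dimensions contain continuous families.

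\begin{thm}[\cite{payne}]\label{main thm}
For every $n \ge 8,$ there is a one-parameter family of pairwise
nonisomorphic $n$-dimensional nilpotent Lie algebras, each of which is
indecomposable, $\boldN$-graded and nonsoliton.
\end{thm}

Write $\Nonsol(n)$ for the set of nonsoliton classes in the moduli
space of indecomposable $\boldN$-graded nilpotent Lie algebras of
dimension $n.$  Adding the classifications in low dimensions gives the
following consequence, also due to Payne.

\begin{cor}\label{main cor}
The set $\Nonsol(n)$ is finite if $n \le 7.$  If $n \ge 8,$ it is
infinite and not discrete.
\end{cor}

In \cite{payne} the first case is expressed by calling the set
discrete.  We state it as finiteness, which is what the classifications
provide, because the moduli space is not Hausdorff.

Payne's proof starts from two families of three-step nilpotent Lie
algebras, in dimensions eight and nine, and enlarges them by attaching
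Heisenberg algebras.  Solitons are excluded by Nikolayevsky's criterion
for Lie algebras with a nice basis (Theorem 3 of
\cite{nik-preEinstein}), the resulting linear systems being solved with
computer algebra.  The members of each family are then distinguished by
studying the ranks of adjoint maps and comparing structure constants,
separately in even and odd dimensions.

Our purpose is to prove Theorem \ref{main thm} more simply, using
different examples.  They have two generators, which makes them
indecomposable.  Their commutator ideal is abelian and is a quotient of
the ring $\boldR[X,Y],$ so the Jacobi identity amounts to $XY = YX.$
An isomorphism gives a linear change of the variables $X$ and $Y.$
Substituting it into three polynomials both separates the members of a
family and finds the eigenvalues of all derivations.  Finally, the
Ricci endomorphism has positive trace on an abelian commutator ideal,
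and for a soliton those eigenvalues would not allow this.  The examples
have nilpotency step at least six, so they do not recover the additional
fact, shown in \cite{payne}, that the families can be chosen three-step.

The ingredients have precedents.  The description of two-generator
Lie algebras with abelian commutator ideal by polynomial ideals is
classical (see the treatment of free metabelian Lie algebras in
\cite{bahturin}).  The closest earlier examples are the filiform Lie
algebras $\frakm_2(n),$ which correspond in this way to the ideals
$(Y - X^2, X^{n-2}).$  They were shown to be nonsoliton for $n = 7$ by
Lauret and Will (\cite{lauret-will}) and for $n \ge 8$ by Nikolayevsky
(\cite{nik-simple}).  Our ideals have a second binomial generator, which
carries the parameter.  Testing the Ricci endomorphism against
derivations and against operators adapted to a filtration is a standard
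technique, for which we refer to \cite{heber}, \cite{nik-nilradicals}
and \cite{nik-preEinstein}, and Lemma \ref{obstruction} is an instance
of it.  For recent related uses of the Ricci formula, see Proposition
5.1 of \cite{chen-chen-zhu} and the trace arguments on abelian ideals in
\cite{li}.

Section \ref{preliminaries} fixes terminology and proves the trace
inequality that we use to exclude solitons.  In Section \ref{families}
we define the families, study their isomorphisms and derivations, and
show that they violate the inequality.  Theorem \ref{main thm} and its
corollary are deduced in Section \ref{proof of main theorem}.

\section{Preliminaries}\label{preliminaries}

\subsection{Lie algebras}\label{Lie algebras}

Lie algebras are real and finite-dimensional unless we say otherwise.
An {\em $\boldN$-grading} of $\frakn$ is a decomposition
$\frakn = \bigoplus_{k \ge 1} V_k$ with
$[V_i,V_j] \subseteq V_{i+j}.$  Vectors in $V_k$ are said to have
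{\em weight} $k.$  A Lie algebra with such a grading is nilpotent, and
multiplication by $k$ on each $V_k$ defines a derivation of it.

A nilpotent Lie algebra $\frakn$ is generated by any complement to its
commutator ideal $[\frakn,\frakn].$  It is {\em indecomposable} if it is
not a direct sum of two nonzero ideals.  This is automatic when
$\frakn$ is nonabelian and $[\frakn,\frakn]$ has codimension two.
Indeed, each of two nonzero summands would have a single generator, and
so $\frakn$ would be abelian.

\subsection{Metric Lie algebras and soliton inner products}

Let $Q$ be an inner product on a nilpotent Lie algebra $\frakn,$ let
$\{x_i\}_{i=1}^n$ be an orthonormal basis, and put
$\alpha_{ij}^k = Q([x_i,x_j],x_k).$  The {\em Ricci endomorphism} $\Ric$
is the symmetric endomorphism of $\frakn$ with
\[
Q(\Ric v, v) = \frac14 \sum_{i,j} Q([x_i,x_j],v)^2
 - \frac12 \sum_{j} Q([v,x_j],[v,x_j]).
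\]
Suppose that $T$ is diagonal in this basis, with $Tx_k = \tau_k x_k.$
Putting $v = x_k,$ multiplying by $\tau_k$ and summing over $k$ gives
the familiar identity
\begin{equation}\label{trace formula}
\trace(\Ric \circ T)
 = \frac14 \sum_{i,j,k} (\tau_k - \tau_i - \tau_j)\,(\alpha_{ij}^k)^2.
\end{equation}
The inner product $Q$ is {\em soliton} if $\Ric = \beta \Id + \hat D$
for a real number $\beta$ and a derivation $\hat D,$ called the
{\em nilsoliton derivation}.

\begin{lemma}\label{obstruction}
Let $\frakn$ be a nonabelian nilpotent Lie algebra whose commutator
ideal $\fraka$ is abelian.  Let $\hat D$ be the nilsoliton derivation of
a soliton inner product on $\frakn,$ and let
$\delta = \trace(\hat D|_\fraka)/\dim \fraka.$  Then
\[ \trace(\hat D^2) < \delta \trace(\hat D). \]
\end{lemma}

\begin{proof}
The map $\hat D = \Ric - \beta \Id$ is symmetric, and it preserves
$\fraka$ because it is a derivation.  We may therefore choose the
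orthonormal basis to consist of eigenvectors of $\hat D,$ with
$x_1, \ldots, x_p$ spanning $\fraka^\perp$ and the rest spanning
$\fraka.$  We use Equation \eqref{trace formula} three times.

With $T = \hat D,$ we have $\tau_k = \tau_i + \tau_j$ whenever
$\alpha_{ij}^k \ne 0.$  Hence $\trace(\Ric \circ \hat D) = 0,$ that is,
\begin{equation}\label{first trace}
\trace(\hat D^2) = -\beta \trace(\hat D).
\end{equation}

With $T = \Id,$ we get $\trace(\Ric) < 0.$  Since
\[ 0 < \trace(\Ric^2) = \trace(\Ric \circ (\beta \Id + \hat D))
 = \beta \trace(\Ric), \]
it follows that $\beta < 0.$

Last, let $T$ be the orthogonal projection onto $\fraka.$  If
$\alpha_{ij}^k \ne 0,$ then $x_k$ lies in $\fraka$ and at most one of
$x_i, x_j$ does.  So only the terms with $i,j \le p$ survive, and
\[
(\beta + \delta) \dim \fraka = \trace(\Ric \circ T)
 = \frac14 \sum_{i,j \le p} \| [x_i,x_j] \|^2 .
\]
The right side is positive because $x_1, \ldots, x_p$ generate a
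nonabelian Lie algebra.  Thus $\delta > -\beta > 0.$

In particular $\hat D \ne 0,$ so $\trace(\hat D^2) > 0,$ and
$\trace(\hat D) > 0$ by Equation \eqref{first trace}.  Replacing
$-\beta$ by the larger number $\delta$ in that equation proves the
lemma.
\end{proof}

\subsection{Moduli spaces}\label{moduli spaces}

The nilpotent Lie brackets on $\boldR^n$ form a subset of
$\wedge^2(\boldR^n)^\ast \otimes \boldR^n$ on which $GL_n(\boldR)$ acts
by change of basis.  The orbit space, with the quotient topology, is
the moduli space $\calN_n.$  Following \cite{payne}, we denote by
$\widetilde\calN_n$ the subspace of indecomposable classes that admit an
$\boldN$-grading, and by $\Nonsol(n) \subseteq \widetilde\calN_n$ the
subspace of those that are also nonsoliton.

\section{Continuous families of nonsoliton nilpotent Lie algebras in
dimensions $n \ge 8$}\label{families}

\subsection{Definition of the families}

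Throughout this section we fix an integer $m \ge 2$ and a number
$r \in \{1,2\}.$  We grade the ring $\boldR[X,Y]$ by $\deg X = 1$ and
$\deg Y = m.$

\begin{defn}\label{def family}
For $t \in \boldR,$ let $I_t$ be the ideal of $\boldR[X,Y]$ generated by
\[ X^r(Y - X^m), \qquad Y^2 - tX^{2m}, \]
and all monomials of degree greater than $2m.$  Let
$\fraka_t = \boldR[X,Y]/I_t.$  Define $\frakn_t$ to be the vector space
$\boldR x \oplus \boldR y \oplus \fraka_t$ with the bracket relations
\[
[x,y] = 1, \qquad [x,f] = Xf, \qquad [y,f] = Yf, \qquad [f,g] = 0
\]
for $f, g \in \fraka_t,$ where $1$ is the unit element of $\fraka_t.$
\end{defn}

The Jacobi identity is trivial on triples with at least two entries in
$\fraka_t,$ and on the triple $(x,y,f)$ it reads $XYf = YXf.$  Hence
$\frakn_t$ is a Lie algebra.  It is generated by $x$ and $y,$ and its
commutator ideal is the abelian ideal $\fraka_t.$

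The ideal $I_t$ is homogeneous.  The monomials of degree at most $2m$
are $X^i$ for $0 \le i \le 2m,$ $X^jY$ for $0 \le j \le m,$ and $Y^2.$
In these degrees $I_t$ is spanned by $X^jY - X^{m+j}$ for
$r \le j \le m,$ together with $Y^2 - tX^{2m}.$  Therefore
\[
\calB = \{x, y\} \cup \{1, X, \ldots, X^{2m}\} \cup
        \{X^jY \, : \, 0 \le j < r\}
\]
is a basis of $\frakn_t$ for every $t,$ and
$\dim \frakn_t = 2m + 3 + r.$  The structure constants relative to
$\calB$ are $0,$ $\pm 1$ and $\pm t.$

Give $x$ weight $1,$ give $y$ weight $m,$ and give a homogeneous element
of $\fraka_t$ of degree $j$ weight $m + 1 + j.$  This is an
$\boldN$-grading, and we denote the corresponding derivation by $D.$  By
Section \ref{Lie algebras}, $\frakn_t$ is nilpotent and indecomposable.

\begin{example}
Let $m = 2$ and $r = 1,$ and write $u_i = X^i$ and $v = Y.$  Then
$\frakn_t$ has dimension eight, with defining brackets
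\begin{gather*}
[x,y] = u_0, \qquad [x,u_i] = u_{i+1} \quad (0 \le i \le 3), \qquad
[x,v] = u_3, \\
[y,u_0] = v, \qquad [y,u_1] = u_3, \qquad [y,u_2] = u_4, \qquad
[y,v] = t u_4.
\end{gather*}
The weights are $1, 2$ on the generators and $3,4,5,5,6,7$ on
$\fraka_t,$ where their mean is $5.$  Since
$\trace(D^2) = 165 = 5 \trace(D),$ no multiple of $D$ satisfies the
strict inequality of Lemma \ref{obstruction}.
\end{example}

\subsection{Isomorphisms and derivations}

We first show that the parameter $t$ is an isomorphism invariant.  The
same computation gives the form of the automorphisms.

\begin{prop}\label{isomorphisms}
Let $\phi : \frakn_s \to \frakn_t$ be an isomorphism.  Then $s = t,$ and
there are real numbers $a \ne 0$ and $b$ such that
\[
\phi(x) \equiv ax + by \quad \text{and} \quad \phi(y) \equiv a^m y
\pmod{\fraka_t}.
\]
\end{prop}

\begin{proof}
The map $\phi$ carries the commutator ideal $\fraka_s$ onto $\fraka_t.$
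Write $\phi(x) \equiv ax + by$ and $\phi(y) \equiv cx + dy$ modulo
$\fraka_t,$ where $ad - bc \ne 0.$  As $\fraka_t$ is abelian,
\[
\phi(Xf) = (aX + bY)\phi(f) \quad \text{and} \quad
\phi(Yf) = (cX + dY)\phi(f)
\]
for $f \in \fraka_s.$  A polynomial $P \in I_s$ annihilates $\fraka_s,$
so $P(aX + bY, cX + dY)$ annihilates $\fraka_t$ and belongs to $I_t.$
Each of its homogeneous components then belongs to $I_t$ as well.

Take $P = Y^3,$ which is in $I_s$ because $3m > 2m.$  The component of
$(cX + dY)^3$ of degree three is $c^3X^3.$  Since $3 \le 2m,$ the
monomial $X^3$ is in $\calB,$ and so $c = 0$ and $a \ne 0.$

Now let $P \in I_s$ be homogeneous.  As $\deg Y > \deg X,$ the component
of $P(aX + bY, dY)$ of degree $\deg P$ is $P(aX,dY).$  Hence $P(aX,dY)$
vanishes in $\fraka_t.$  For the two binomial generators of $I_s,$ this
says that
\[
a^r (d - a^m) X^{m+r} = 0 \qquad \text{and} \qquad
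(d^2 t - a^{2m} s) X^{2m} = 0
\]
in $\fraka_t.$  Both $X^{m+r}$ and $X^{2m}$ are in $\calB,$ so
$d = a^m,$ and then $s = t.$
\end{proof}

\begin{prop}\label{derivations}
For every derivation $E$ of $\frakn_t,$ there is a real number $\kappa$
such that $E - \kappa D$ maps each vector of weight $k$ to a sum of
vectors of weight greater than $k.$
\end{prop}

\begin{proof}
Apply Proposition \ref{isomorphisms} to the automorphisms $\exp(uE)$ and
differentiate at $u = 0.$  With $\kappa = a'(0),$ we obtain
\[
Ex \in \kappa x + \boldR y + \fraka_t \qquad \text{and} \qquad
Ey \in m \kappa y + \fraka_t.
\]
Thus the derivation $E - \kappa D$ raises the weights of $x$ and $y.$
The other vectors of $\calB$ are iterated brackets of $x$ and $y,$ so by
the Leibniz rule it raises their weights too.
\end{proof}

\subsection{Nonexistence of soliton inner products}

It remains to compare the weights with Lemma \ref{obstruction}.

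\begin{thm}\label{nonsoliton}
For every $t \in \boldR,$ the Lie algebra $\frakn_t$ is nonsoliton.
\end{thm}

\begin{proof}
Order $\calB$ by increasing weight, and let
$\lambda_1, \ldots, \lambda_n$ be the weights.  Then $\lambda_1 = 1$ and
$\lambda_2 = m,$ and the remaining $N = n - 2$ basis vectors span
$\fraka_t.$  Let $\omega$ be the mean of $\lambda_3, \ldots, \lambda_n.$

Suppose that $\frakn_t$ has a soliton inner product.  By Proposition
\ref{derivations}, the nilsoliton derivation $\hat D$ is triangular
relative to $\calB,$ with diagonal entries
$\kappa \lambda_1, \ldots, \kappa \lambda_n$ for some $\kappa.$  In
Lemma \ref{obstruction} we then have $\delta = \kappa \omega,$ and the
lemma gives
\begin{equation}\label{contradiction}
\kappa^2 \sum_{i=1}^n \lambda_i (\lambda_i - \omega) < 0.
\end{equation}

To evaluate the sum, put $\varepsilon = r - 1 \in \{0,1\},$ so that
$N = 2m + 2 + \varepsilon.$  The powers of $X$ have weights $2m + 1 + j$
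for $-m \le j \le m.$  The vector $Y$ has weight $2m+1,$ and $XY,$ which
is in $\calB$ only when $\varepsilon = 1,$ has weight $2m + 2.$  Hence
$\omega = 2m + 1 + \varepsilon/N,$ and
\begin{align*}
\sum_{i=3}^n \lambda_i(\lambda_i - \omega)
 &= \sum_{i=3}^n (\lambda_i - \omega)^2
  = \frac{m(m+1)(2m+1)}{3} + \varepsilon - \frac{\varepsilon}{N}, \\
\sum_{i=1}^2 \lambda_i(\lambda_i - \omega)
 &= 1 + m^2 - (m+1)\omega
  = -m(m+3) - \frac{(m+1)\varepsilon}{N}.
\end{align*}
Adding these, we find that
\[
\sum_{i=1}^n \lambda_i(\lambda_i - \omega)
 = \frac{2m(m^2 - 4)}{3} + \varepsilon \left(1 - \frac{m+2}{N}\right).
\]
Both terms on the right are nonnegative because $m \ge 2$ and
$N > m + 2.$  This contradicts \eqref{contradiction}.
\end{proof}

\section{Proof of main theorem}\label{proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main thm}]
Every $n \ge 8$ can be written as $2m + 3 + r$ with $m \ge 2$ and
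$r \in \{1,2\}.$  The Lie algebras $\frakn_t,$ $t \in \boldR,$ of
Definition \ref{def family} then have dimension $n,$ and we have seen
that they are nilpotent, $\boldN$-graded and indecomposable.  They are
pairwise nonisomorphic by Proposition \ref{isomorphisms} and nonsoliton
by Theorem \ref{nonsoliton}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
Let $n \ge 8.$  The structure constants of $\frakn_t$ relative to
$\calB$ are continuous in $t,$ so sending $t$ to the class of $\frakn_t$
is a continuous injection of $\boldR$ into $\Nonsol(n).$  Therefore
$\Nonsol(n)$ is infinite, and it is not discrete because $\boldR$ is
connected.

For $n \le 7$ we rely, as \cite{payne} does, on the known
classifications.  Every nilpotent Lie algebra of dimension at most six
is soliton (\cite{lauret02}, \cite{will03}).  Whether a nilpotent Lie
algebra is soliton depends only on its complexification (Theorem 6 of
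\cite{nik-preEinstein}).  By Theorem 3.1 of \cite{culma}, only finitely
many complex seven-dimensional nilpotent Lie algebras with a nonzero
semisimple derivation have nonsoliton real forms.  A complex Lie algebra
has finitely many real forms up to isomorphism (\cite{borel-serre}), so
$\Nonsol(7)$ is finite.
\end{proof}

\end{document}
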